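# Quantization of dual Poisson groups by distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini proved that the quantum functions on a semisimple Poisson group $G^\tau$ which are integer-valued on the De Concini–Kac–Procesi form quantize $U(\mathfrak h^\tau)$, where $\mathfrak h^\tau$ is the dual Lie bialgebra. We give a short proof, for all multiparameters and all lattices, which uses no presentation of either algebra. At $q=1$ these functions become distributions supported at the identity. A dimension count shows that they form an enveloping algebra, and a single matrix identity gives its cobracket. A density argument extends the result to the quantum formal group of $\mathfrak h^\tau$ and yields its quantum Frobenius morphism.

## Introduction

> *"Frustra fit per plura quod potest fieri per pauciora"*
> William of Ockham, *Summa Logicae*

Fix a semisimple algebraic group $G$ over an algebraically closed field $k$ of characteristic $0$. Its standard Poisson group structure belongs to a family $G^\tau$, with $\tau$ an antisymmetric parameter. We write $\mathfrak g^\tau$ for the tangent Lie bialgebra, $\mathfrak h^\tau$ for its dual, and $H^\tau$ for a dual Poisson group.

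The quantized enveloping algebra $U$ of $\mathfrak g^\tau$ (cf. [Re], [CV]) has a form $\mathcal U$ over $A=k[q,q^{-1}]$, due to De Concini, Kac and Procesi. At $q=1$ it becomes the function algebra of $H^\tau$ (cf. [DKP], [DP]). The main theorem of Gavarini's paper [Ga1] is the dual statement, and it comes in two versions.

- The matrix coefficients of $U$ which are $A$-valued on $\mathcal U$ make up a Hopf $A$-form $\mathcal F$ of the quantum function algebra, and $\mathcal F$ specializes to $U(\mathfrak h^\tau)$ as a co-Poisson Hopf algebra ([Ga1], Theorem 7.3).
- The same holds for a topological form $\mathfrak U(\mathfrak h)$ of the full dual $U^*$ ([Ga1], Theorem 7.2).

The original proof embeds $U^*$ in the dual of a quantum double and finds a presentation of it. It then expands the coproducts and antipodes of the generators as infinite series, controls their divisibility, and matches their first terms with a presentation of $U(\mathfrak h^\tau)$. Tanisaki [Ta] uses the same construction to treat $\mathcal U$ directly. For type $A$ there are explicit treatments by generators and relations in [Ga2] and [GR]. A general explanation is the quantum duality principle, stated in [Dr], §7, and proved in [Ga3], [Ga4]. The form which that principle produces can be smaller than $\mathcal F$ (see the Appendix), so this route needs a comparison of integer forms on top of the general theory.

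Our aim is to prove both versions directly. The first is proved in §3, from the PBW basis of the Hopf algebra $\mathcal U$ and Lusztig's lattices in finite-dimensional modules. The second is deduced from it in §4, using also the orthogonality of PBW bases. These three facts are recalled in §2 and all predate [Ga1]. We assume nothing about the limit of $\mathcal U$, not even that it is commutative. Its description is a corollary (§5), as is the quantum Frobenius morphism onto $U(\mathfrak h^\tau)$. We do not discuss the further results of [Ga1], namely Theorem 7.9, §§7.11–14 and §8.

The idea is as follows. Modulo $q-1$, the algebra $\mathcal U$ acts trivially on every Lusztig lattice. Hence at $q=1$ each element of $\mathcal F$ kills a power of the augmentation ideal, that is, it is a distribution at the identity. In characteristic zero, distributions form the enveloping algebra of the Lie algebra of point derivations. Conversely, every point derivation comes from $\mathcal F$, namely from the entries of $X=(\rho-\epsilon)/(q-1)$ for one representation $\rho$. The multiplicativity of $\rho$, written in terms of $X$, gives the cobracket.

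Several ingredients are borrowed. Dividing by $q-1$ is Drinfel'd's idea, and the entries of $X$ appear, up to normalization, in [Ga2] for $SL(n+1)$. Lemma 3.4 is the classical argument going back to Cartier (cf. [DG], II, §6), arranged so as not to use commutativity. Lemma 4.3(a) reproves [Ga1], Lemma 5.11. Lemma 4.4 combines the localization of De Concini and Lyubashenko [DL], also used in [Ga1], with a device familiar from cyclotomic completions [Ha].

## § 1  The classical setting

**1.1 Roots and lattices.** Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n_+$ be the Lie algebra of $G$, with Cartan matrix $(a_{ij})$, simple roots $\alpha_1,\dots,\alpha_n$ and Chevalley generators $e_i,f_i$. Let $N$ be the number of positive roots, and $Q\subseteq P$ the root and weight lattices. Fix an invariant form with $(\alpha_i|\alpha_j)=d_ia_{ij}$, the $d_i$ being positive integers, and put $d_\alpha=(\alpha|\alpha)/2$. Define $t_\lambda\in\mathfrak t$ by $\mu(t_\lambda)=(\mu|\lambda)$, and give $\mathfrak g$ the invariant form with $(t_\lambda|t_\mu)=(\lambda|\mu)$.

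We fix the following data:

- lattices $M,M'$ between $Q$ and $P$ such that $(M|M')\subseteq\mathbb Z$;
- bases $\{\mu_i\}$ of $M$ and $\{\nu_i\}$ of $M'$ with $(\mu_i|\nu_j)=0$ for $i\ne j$ and $(\mu_i|\nu_i)>0$, which exist by the theory of elementary divisors;
- an antisymmetric endomorphism $\tau$ of $\mathbb QP$ with $\tau(Q)\subseteq M'$. We put $\tau_i=\tau\alpha_i$.

This covers all the cases of [Ga1], where $\varphi=2\tau$.

**1.2 The Lie bialgebras $\mathfrak g^\tau$ and $\mathfrak h^\tau$.** Give $\mathfrak g\oplus\mathfrak g$ the form $\langle(x,y),(x',y')\rangle=\frac12(y|y')-\frac12(x|x')$. Let $\mathfrak g^\tau$ be the diagonal, and let $\mathfrak h^\tau$ be spanned by $(\mathfrak n_-,0)$, $(0,\mathfrak n_+)$ and the elements
$$\mathrm h_\lambda=(t_{-\lambda-2\tau\lambda},\ t_{\lambda-2\tau\lambda}).$$
This is a Manin triple, so $\mathfrak g^\tau$ and $\mathfrak h^\tau$ are dual Lie bialgebras. With $\mathrm f_i=(f_i,0)$ and $\mathrm e_i=(0,e_i)$ we have
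$$\langle \mathrm h_\lambda,t_\nu\rangle=(\lambda|\nu),\qquad \langle \mathrm f_i,e_i\rangle=-\tfrac1{2d_i},\qquad \langle \mathrm e_i,f_i\rangle=\tfrac1{2d_i}.\tag{1.1}$$
Moreover $[\mathrm h_\lambda,\mathrm f_i]=(\lambda|\alpha_i-2\tau_i)\,\mathrm f_i$ and $[\mathrm h_\lambda,\mathrm e_i]=(\lambda|\alpha_i+2\tau_i)\,\mathrm e_i$. Writing $x\wedge y=x\otimes y-y\otimes x$, the cobracket of $\mathfrak g^\tau$ therefore satisfies
$$\delta(e_i)=t_{\alpha_i-2\tau_i}\wedge e_i,\qquad \delta(f_i)=t_{\alpha_i+2\tau_i}\wedge f_i.\tag{1.2}$$
A $1$-cocycle is determined by its values on generators. Thus *$\mathfrak g^\tau$ is the only Lie bialgebra structure on the Lie algebra $\mathfrak g$ which satisfies* (1.2).

*Warning.* In [Ga1], §1.2 and (1.2), $\tau$ is printed with the opposite sign. Our sign is the one for which $\mathfrak h^\tau$ is dual to the Lie bialgebra of [Ga1], §1.3.

**1.3 Specialization.** Put $A=k[q,q^{-1}]$, $K=k(q)$ and $\hbar=q-1$. For an $A$-module $Y$ and $\varepsilon\in k^\times$, write $Y_\varepsilon=Y/(q-\varepsilon)Y$. Suppose that $Y$ is a torsion-free Hopf algebra and $Y_1$ is cocommutative. Then $\hbar^{-1}(\Delta-\Delta^{op})$ induces a co-Poisson structure $\delta$ on $Y_1$, which satisfies
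$$\delta(xy)=\delta(x)\Delta(y)+\Delta(x)\delta(y).\tag{1.3}$$
The same rule extends the cobracket of $\mathfrak h^\tau$ to $U(\mathfrak h^\tau)$.

## § 2  The quantum enveloping algebra

**2.1 Definitions.** Put $q_\alpha=q^{d_\alpha}$ and $q_i=q^{d_i}$. The $K$-algebra $U=U^{M'}_{q,\varphi}(\mathfrak g)$ is generated by $E_i$, $F_i$ and a copy $\{L_\nu\}$ of the group $M'$. The relations are the quantum Serre relations and
$$L_\nu E_i=q^{(\nu|\alpha_i)}E_iL_\nu,\qquad L_\nu F_i=q^{-(\nu|\alpha_i)}F_iL_\nu,\qquad [E_i,F_j]=\delta_{ij}\frac{L_{\alpha_i}-L_{-\alpha_i}}{q_i-q_i^{-1}}.$$
It is a Hopf algebra in which the $L_\nu$ are group-like and
$$\Delta E_i=E_i\otimes L_{\tau_i}+L_{\alpha_i-\tau_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes L_{-\alpha_i-\tau_i}+L_{\tau_i}\otimes F_i.\tag{2.1}$$
The counit $\epsilon$ and the antipode $S$ do not depend on $\tau$. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. Adjoining the $L_\nu$ gives Hopf subalgebras $U^{\ge}$ and $U^{\le}$.

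Let $E_\alpha,F_\alpha$ be Lusztig's root vectors for a fixed convex ordering of the positive roots, and $E_\alpha^{(m)},F_\alpha^{(m)}$ their $q_\alpha$-divided powers. Put
$$\bar E_\alpha=(q_\alpha-q_\alpha^{-1})E_\alpha,\qquad \bar F_\alpha=(q_\alpha-q_\alpha^{-1})F_\alpha.$$
Let $\mathcal U$ be the $A$-subalgebra generated by these elements and the $L_\nu$. For $a,b\in\mathbb N^N$, we denote by $\bar E^a$ the monomial in decreasing order and by $\bar F^b$ the monomial in increasing order.

By a *module* we mean a finite-dimensional $U$-module $V=\bigoplus_{\lambda\in M}V_\lambda$ in which $L_\nu$ acts on $V_\lambda$ by $q^{(\lambda|\nu)}$.

**2.2 Three standard facts.** For $\tau=0$ the following are known.

**(A)** *$\mathcal U$ is a Hopf $A$-subalgebra of $U$. The monomials $\bar E^aL_\nu\bar F^b$ are an $A$-basis of $\mathcal U$ and a $K$-basis of $U$.* See [DP], §12.

**(B)** *Every module has a basis of weight vectors in which all $E_\alpha^{(m)},F_\alpha^{(m)}$ act by matrices over $A$. At $q=1$ one obtains a $\mathfrak g$-module with the same weights. On it $E_\alpha,F_\alpha$ act as non-zero root vectors $e_\alpha,f_\alpha$ of $\mathfrak g$, equal to $e_i,f_i$ when $\alpha=\alpha_i$.* See [Lu1], §4, and [Lu2].

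The third fact is not used in §3. Define linear forms $\xi_a$ on $U^\ge$ and $\eta_b$ on $U^\le$ by
$$\xi_a(\bar E^{a'}L_\nu)=\delta_{aa'},\qquad \eta_b(L_\nu\bar F^{b'})=\delta_{bb'}.$$
Write $\xi_i,\eta_i$ for those attached to the monomials $\bar E_i,\bar F_i$.

**(C)** *The $\xi_a$ are a basis of the $A$-subalgebra of $(U^\ge)^*$ generated by the $q_i$-divided powers $\xi_i^{(m)}$. The same holds for the $\eta_b$ and the $\eta_i^{(m)}$.*

This is the orthogonality of PBW bases ([Ja], 6.12–13 and 8.29–30). The Drinfel'd pairing gives an algebra embedding $U^-\to(U^\ge)^*$ with $F_i\mapsto-\xi_i$. It sends the divided-power PBW monomials to the $\xi_a$, up to units of $A$. By [Lu2], those monomials are a basis of the $A$-algebra generated by the $F_i^{(m)}$. The statement for $\eta$ follows by the anti-involution $E_i\leftrightarrow F_i$, $L_\nu\mapsto L_{-\nu}$, $q\mapsto q^{-1}$.

Fact (A) concerns denominators only. It can be obtained from the same pairing without specializing $q$ (cf. [Ta], §§2–3).

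**2.3 Arbitrary $\tau$.** For $u,v\in U$ of weights $\beta,\gamma$, put
$$\Phi(u\otimes v)=uL_{-\tau\gamma}\otimes L_{\tau\beta}v.$$
As $\tau$ is antisymmetric, $\Phi$ is an algebra automorphism of $U\otimes U$. By (2.1) we have $\Delta=\Phi\circ\Delta_0$, where $\Delta_0$ is the coproduct for $\tau=0$.

Since $\Phi$ preserves $\mathcal U\otimes\mathcal U$, fact (A) holds for every $\tau$. Fact (B) does not involve $\tau$. In (C), the product of two forms of weights $\beta,\gamma$ changes by a unit $q^{\pm(\tau\beta|\gamma)}$, which is $1$ when the weights are proportional. So (C) also holds for every $\tau$.

## § 3  The quantum function algebra and its classical limit

**3.1 The form $\mathcal F$.** Let $F_q[G]=F^M_{q,\varphi}[G]\subseteq U^*$ be the Hopf algebra spanned by the matrix coefficients of all modules. Put
$$\mathcal U^*=\{f\in U^*\mid f(\mathcal U)\subseteq A\},\qquad \mathcal F=\mathcal F^M_\varphi[G]=F_q[G]\cap\mathcal U^*.$$
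Since $F_q[G]$ is a $K$-vector space,
$$\mathcal F\cap c\,\mathcal U^*=c\,\mathcal F\qquad(c\in A).\tag{3.1}$$
In particular, $\mathcal F_1$ is a subalgebra of the linear dual $(\mathcal U_1)^*$.

Given a module, we write its representation $\rho:U\to\mathrm{Mat}(K)$ in a basis as in (B). Then $\rho(\mathcal U)\subseteq\mathrm{Mat}(A)$.

**Proposition 3.2.** *$\mathcal F$ is a Hopf $A$-subalgebra of $F_q[G]$, and it spans $F_q[G]$ over $K$.*

*Proof.* As $A$ is a principal ideal domain, the algebra $\rho(\mathcal U)$ is free of finite rank. It spans $\rho(U)$ over $K$. The coefficients of $\rho$ span $\rho(U)^*$, and
$$\rho(U)^*\cap\mathcal F=\mathrm{Hom}_A(\rho(\mathcal U),A).$$
This is an $A$-coalgebra which spans $\rho(U)^*$, and $\mathcal F$ is the directed union of these coalgebras. By (A), $\mathcal F$ is also stable under the product and the antipode. $\square$

**3.3 The map $\theta$.** For every module,
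$$\rho(u)\equiv\epsilon(u)\cdot1\pmod\hbar\qquad(u\in\mathcal U),\tag{3.2}$$
because this holds for the generators $\bar E_\alpha,\bar F_\alpha,L_\nu$.

Let $\sigma\in Q$ be the sum of the positive roots, and $\rho_0$ the simple representation of highest weight $\sigma$. Since $\sigma$ is regular, $\rho_0$ becomes at $q=1$ a faithful representation of $\mathfrak g$. We use it to regard $\mathfrak g$ as a Lie algebra of matrices. By (3.2), the entries of
$$X=\hbar^{-1}(\rho_0-\epsilon\cdot 1)$$
belong to $\mathcal F$. The multiplicativity of $\rho_0$ reads
$$X(uv)=X(u)\epsilon(v)+\epsilon(u)X(v)+\hbar\,X(u)X(v).\tag{3.3}$$

Let $\theta:\mathcal U_1\to\mathrm{Mat}(k)$ be the reduction of $X$. It is a *point derivation*, that is, $\theta(uv)=\theta(u)\epsilon(v)+\epsilon(u)\theta(v)$. By (B),
$$\theta(L_\nu)=t_\nu,\qquad \theta(\bar E_\alpha L_\nu)=2d_\alpha e_\alpha,\qquad \theta(L_\nu\bar F_\alpha)=2d_\alpha f_\alpha,\tag{3.4}$$
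and $\theta$ kills the other PBW monomials. So the image of $\theta$ is $\mathfrak g$.

For any Hopf $k$-algebra $B$ with augmentation ideal $\mathfrak m$, let $\mathrm{Dist}(B)\subseteq B^*$ be the space of linear forms which kill a power of $\mathfrak m$. Let $\mathfrak l=(\mathfrak m/\mathfrak m^2)^*$ be the space of $k$-valued point derivations. It is a Lie algebra for the commutator of $B^*$.

**Lemma 3.4.** *Let $x_1,\dots,x_d\in\mathfrak m$ be linearly independent modulo $\mathfrak m^2$. Assume that the ordered monomials $x^b=x_1^{b_1}\cdots x_d^{b_d}$ span $B/\mathfrak m^r$ for all $r$. Then the algebra morphism $U(\mathfrak l)\to B^*$ is injective, with image $\mathrm{Dist}(B)$.*

*Proof.* The $x_i$ are a basis of $\mathfrak m/\mathfrak m^2$. Let $l_1,\dots,l_d$ be the dual basis of $\mathfrak l$. Each $D_i=(\mathrm{id}\otimes l_i)\Delta$ is a derivation of $B$, and
$$l_{i_1}\cdots l_{i_r}=\epsilon\circ D_{i_1}\cdots D_{i_r}.$$
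Apply this to a product of $s$ elements of $\mathfrak m$ and expand by Leibniz' rule. A term vanishes unless every factor is differentiated. For $s>r$ this shows that $l^a$ kills $\mathfrak m^{|a|+1}$. For $s=r$ it gives
$$l^a(x^b)=a_1!\cdots a_d!\ \delta_{ab}\qquad\text{when }|a|=|b|.$$
Hence the $l^a$ with $|a|\le r$ are linearly independent elements of $(B/\mathfrak m^{r+1})^*$. They are a basis of it, because the $x^b$ with $|b|\le r$ span $B/\mathfrak m^{r+1}$. Since the ordered monomials in the $l_i$ span $U(\mathfrak l)$, the claim follows. $\square$

**Theorem 3.5.** *The map $\mathrm x\mapsto\langle\mathrm x,\theta(\,\cdot\,)\rangle$, for $\mathrm x\in\mathfrak h^\tau$, extends to an isomorphism of co-Poisson Hopf algebras*
$$U(\mathfrak h^\tau)\ \cong\ \mathcal F/(q-1)\mathcal F.$$

*Proof.* *(i) The algebra.* Take $B=\mathcal U_1$, and take for the $x_i$ the elements $\bar E_\alpha$, $L_{\nu_j}-1$, $\bar F_\alpha$ in PBW order. By (A), their ordered monomials span $B/\mathfrak m^r$, since $L_{\nu_j}^{-1}$ is a polynomial in $L_{\nu_j}-1$ modulo $\mathfrak m^r$. The map $\theta$ kills $\mathfrak m^2$, and by (3.4) it sends the $x_i$ to a basis of $\mathfrak g$. So Lemma 3.4 applies, and $\theta$ identifies $\mathfrak m/\mathfrak m^2$ with $\mathfrak g$ and $\mathfrak l$ with $\mathfrak g^*$.

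Thus $\mathfrak l$ is spanned by the entries $\theta_{ij}$, which lie in $\mathcal F_1$. Hence
$$\mathrm{Dist}(B)=U(\mathfrak l)\subseteq\mathcal F_1.$$

Conversely, any $f\in\mathcal F$ can be written as $\sum c_{ij}\rho_{ij}$ for some module, with $c_{ij}\in K$. Let $J$ be the augmentation ideal of $\mathcal U$, whose image in $B$ is $\mathfrak m$. By (3.2), $\rho(J^r)\subseteq\hbar^r\,\mathrm{Mat}(A)$. So $f(J^r)$ vanishes at $q=1$ as soon as $r$ exceeds the order of the pole of every $c_{ij}$ there. Therefore $\mathcal F_1=\mathrm{Dist}(B)=U(\mathfrak l)$.

*(ii) The coproduct and the cobracket.* Identity (3.3) says that
$$\Delta X_{ij}=X_{ij}\otimes1+1\otimes X_{ij}+\hbar\sum_sX_{is}\otimes X_{sj}.$$
So $\mathfrak l$ consists of primitive elements, and $\mathcal F_1=U(\mathfrak l)$ as Hopf algebras. Moreover $\delta(\theta_{ij})=\sum_s\theta_{is}\wedge\theta_{sj}$. As a bilinear form on $\mathfrak g$, this is $(x,y)\mapsto[x,y]_{ij}$. Thus $\delta|_{\mathfrak l}$ is the transpose of the bracket of $\mathfrak g$. It is a $1$-cocycle by (1.3), so $\mathfrak l$ is a Lie bialgebra.

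*(iii) The bracket.* The dual Lie bialgebra of $\mathfrak l$ is $\mathfrak g$, with its own bracket and with the cobracket $\delta'$ transposed to the commutator of $\mathfrak l$. Explicitly,
$$\delta'(\theta u)=(\theta\otimes\theta)(\Delta u-\Delta^{op}u).$$
Taking $u=\bar E_i$ and $u=\bar F_i$, we get from (2.1) and (3.4)
$$\delta'(e_i)=e_i\wedge t_{\tau_i}+t_{\alpha_i-\tau_i}\wedge e_i,\qquad \delta'(f_i)=f_i\wedge t_{-\alpha_i-\tau_i}+t_{\tau_i}\wedge f_i.$$
These are the formulas (1.2). Hence $\mathfrak l^*=\mathfrak g^\tau$, and $\mathfrak l=\mathfrak h^\tau$ as Lie bialgebras. By (1.3), the two co-Poisson structures agree on the whole enveloping algebra. $\square$

## § 4  The quantum formal group and its specializations

**4.1 Linear forms on $U$.** The quantum formal group $U^M_{q,\varphi}(\mathfrak h)$ is the full dual $U^*$, with coproduct $\Delta f(u\otimes v)=f(uv)$ taking values in $(U\otimes U)^*$. A series converges in $U^*$ if it is a finite sum on each element of $U$.

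A form $f\in U^*$ is determined by its *components*
$$f_{ab}:M'\to K,\qquad f_{ab}(\nu)=f(\bar E^aL_\nu\bar F^b).$$
Call a function on $M'$ *exponential* if it is a finite $K$-linear combination of the functions $\nu\mapsto q^{(\mu|\nu)}$, $\mu\in M$. Let $\Omega$ be the space of forms whose components are all exponential.

Exponential functions are stable under products and translations. Moving $L_\nu$ past an element of weight $\beta$ produces the exponential factor $q^{\pm(\beta|\nu)}$. Hence $f\in\Omega$ if and only if $\nu\mapsto f(uL_\nu)$ is exponential for every $u\in U$. As the $L_\nu$ are group-like, it follows that $\Omega$ is a subalgebra stable under $S$. It contains $F_q[G]$.

Extend $\xi_a$ and $\eta_b$ to $U$ by
$$\xi_a(u'u'')=\xi_a(u')\epsilon(u''),\qquad \eta_b(u'u'')=\epsilon(u')\eta_b(u'')\qquad(u'\in U^\ge,\ u''\in U^\le).$$
Multiplication $U^\ge\otimes U^\le\to U$ is a surjective coalgebra map. So these extensions respect products, and $\xi_a\eta_b=\eta_b\xi_a$ has a single non-zero component, the constant $1$ in position $(a,b)$.

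For $\mu\in M$, let $\mathsf L_\mu$ be the form whose only non-zero component is $\mathsf L_\mu(L_\nu)=q^{(\mu|\nu)}$. It is a character on $U^\ge$ and on $U^\le$, and $\mathsf L_\mu(u'u'')=\mathsf L_\mu(u')\mathsf L_\mu(u'')$. Let $u=xL_\nu y$, with $x\in U^+$ of weight $\beta$ and $y\in U^-$ of weight $-\gamma$. Applying (2.1) factor by factor gives, for all $f\in U^*$,
$$(\mathsf L_\mu f)(u)=q^{(\mu|\nu+\beta-\tau\beta+\tau\gamma)}f(u),\qquad (f\,\mathsf L_\mu)(u)=q^{(\mu|\nu+\tau\beta-\gamma-\tau\gamma)}f(u).\tag{4.1}$$

Put $\mathsf F_i=-\xi_i$ and $\mathsf E_i=\eta_i$. The forms $\mathsf F_i,\mathsf L_\mu,\mathsf E_i$ are the generators called $F_i^\varphi,L_\mu^\varphi,E_i^\varphi$ in [Ga1]. They satisfy $\mathsf L_\mu\mathsf L_{\mu'}=\mathsf L_{\mu+\mu'}$ and
$$\mathsf L_\mu\mathsf F_i=q^{(\mu|\alpha_i-2\tau_i)}\mathsf F_i\mathsf L_\mu,\qquad \mathsf L_\mu\mathsf E_i=q^{(\mu|\alpha_i+2\tau_i)}\mathsf E_i\mathsf L_\mu,\qquad \mathsf E_i\mathsf F_j=\mathsf F_j\mathsf E_i.\tag{4.2}$$

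**4.2 The form $\mathfrak U(\mathfrak h)$.** We recall Definition 6.7 of [Ga1]. Put $p_i=q^{(\mu_i|\nu_i)}$. Let $\mathfrak H$ be the $A$-subalgebra of $U^*$ generated by all $\mathsf F_i^{(m)}$, $\mathsf E_i^{(m)}$, $\mathsf L_\mu$ and
$$\binom{\mathsf L_{\mu_i};\,j}{t}=\prod_{s=1}^t\frac{p_i^{\,j-s+1}\mathsf L_{\mu_i}-1}{p_i^{\,s}-1}\qquad(j,t\in\mathbb N).$$
Let $I_r\subseteq A$ be the ideal generated by the products $\prod_{h=1}^{2N}\prod_{s=1}^{a_h}(q^s-q^{-s})$ with $\sum a_h=r$. Then $\mathfrak U=\mathfrak U^M_\varphi(\mathfrak h)$ is the set of all $f\in\Omega$ which are sums of convergent series $\sum_{r\ge0}f_r$ with $f_r\in I_r\mathfrak H$.

The same construction for $U\otimes U$, that is, for $\mathfrak g\oplus\mathfrak g$, completes $\mathfrak H\otimes\mathfrak H$. We denote the result by $\mathfrak U\,\widehat\otimes\,\mathfrak U$.

Call $c\in A$ *cyclotomic* if it divides $(q)_m=(1-q)\cdots(1-q^m)$ for some $m$. Such elements are closed under products. The ideals $I_r$ decrease, and each is generated by a cyclotomic element. Also $I_r\subseteq(q)_mA$ for $r\ge2Nm$.

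**Lemma 4.3.** *(a) $\mathfrak H$ consists of the forms in $\Omega\cap\mathcal U^*$ with finitely many non-zero components. In particular $\mathcal F\subseteq\mathfrak H$.*

*(b) For $f\in\Omega\cap\mathcal U^*$ the following are equivalent:*

1. *$f\in\mathfrak U$;*
2. *$f\in\mathfrak H+c\,\mathcal U^*$ for every cyclotomic $c$;*
3. *for every cyclotomic $c$, almost all components of $f$ take values in $cA$.*

*Proof.* (a) The forms described make up an algebra, because the pairs $(\beta,\gamma)$ of §4.1 grade the coalgebra $U$. This algebra contains the generators of $\mathfrak H$, by (C) and because Gaussian binomials lie in $A$. It contains $\mathcal F$, because a module has finitely many weights.

For the reverse inclusion, first let $g\in\mathcal U^*$ be a $K$-linear combination of the $\mathsf L_\mu$. After multiplying by some $\mathsf L_\mu$, we may expand $g$ in the products $\prod_i\binom{\mathsf L_{\mu_i};\,0}{t_i}$, $t\in\mathbb N^n$. Evaluate at $L_\nu$, where $\nu=\sum m_i\nu_i$ and $m\in\mathbb N^n$. Such a product gives $0$ unless $t_i\le m_i$ for all $i$, and gives $1$ for $t=m$. By induction the coefficients lie in $A$, so $g\in\mathfrak H$.

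By (4.1), the only non-zero component of $g\,\xi_a\eta_b$ is a translate of $g_{00}$ by an element of $M'$ depending only on $(a,b)$. Hence every form in $\Omega\cap\mathcal U^*$ with a single non-zero component is such a product. It lies in $\mathfrak H$ by (C).

(b) Truncating the series gives (1)⇒(2), and (a) gives (2)⇒(3). Assume (3). For each non-zero component of $f$, take the largest $r$ such that its values lie in $I_r$. Each $r$ occurs finitely often. Let $f_r$ be the form made of the corresponding components. Then $f_r\in I_r\mathfrak H$ by (a), and $f=\sum f_r$. $\square$

*Remark.* The proof shows that the $\mathsf L_\mu\xi_a\eta_b$ are a basis of $K\mathfrak H$. So $K\mathfrak H$ is presented by the relations of the group $M$, the rules (4.2), and the quantum Serre relations twisted as in §2.3. This is how [Ga1], §6.1, introduces it. We shall not use the presentation.

**Lemma 4.4.** *For every cyclotomic $c$ we have $\mathfrak H\subseteq\mathcal F+c\,\mathcal U^*$.*

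*Proof.* Let $\lambda\in M$ be dominant. Take a lowest weight vector $v$ in the simple module of lowest weight $-\lambda$, and let $v^*$ be the coordinate along $v$ in a basis of weight vectors. The matrix coefficient $u\mapsto v^*(uv)$ is $\mathsf L_{-\lambda}$.

For $\lambda=\sigma$, the vector $w=E_iv$ spans its weight space and $F_iw\neq0$. The coefficients $w^*(uv)$ and $v^*(uw)$ have one non-zero component each, on $\bar E_iL_\nu$ and on $L_\nu\bar F_i$ respectively. That component is proportional to $q^{-(\sigma|\nu)}$. By (4.1), they are non-zero multiples of $\mathsf L_{-\sigma}\mathsf F_i$ and $\mathsf L_{-\sigma}\mathsf E_i$.

Thus each of $\mathsf F_i,\mathsf E_i,\mathsf L_\mu$ falls into $F_q[G]$ after multiplication by a power of $\mathsf L_{-\sigma}$. By (4.2) the same holds for any $f\in\mathfrak H$. So there is $z=\mathsf L_{-r\sigma}\in\mathcal F$ with $zf\in F_q[G]\cap\mathcal U^*=\mathcal F$.

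It remains to invert $z$ modulo $(q)_m$. Write
$$\prod_{j=1}^m(1-q^jz)=1-yz,\qquad y\in A[z]\subseteq\mathcal F.$$
The only non-zero values of this form on PBW monomials are products $\prod_{j=1}^m(1-q^{j+s})$ with $s\in\mathbb Z$. They are divisible by $(q)_m$, the quotient being a Gaussian binomial. Hence $f-y\,(zf)\in(q)_m\,\mathcal U^*$, and $y\,(zf)\in\mathcal F$. $\square$

**Theorem 4.5.** *(a) $\mathfrak U$ is a topological Hopf $A$-form of $U^*$. That is, it is a subalgebra with dense $K$-span, it is stable under $S$, and $\Delta(\mathfrak U)\subseteq\mathfrak U\,\widehat\otimes\,\mathfrak U$.*

*(b) For every cyclotomic $c$, the inclusions induce isomorphisms*
$$\mathcal F/c\mathcal F\ \cong\ \mathfrak H/c\mathfrak H\ \cong\ \mathfrak U/c\,\mathfrak U,$$
*whose composite is an isomorphism of Hopf algebras. In particular $\mathcal F_\varepsilon=\mathfrak U_\varepsilon$ for every root of unity $\varepsilon$.*

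*(c) There is an isomorphism of co-Poisson Hopf algebras*
$$\mathfrak U/(q-1)\,\mathfrak U\ \cong\ U(\mathfrak h^\tau),\qquad \mathsf F_i\mapsto\mathrm f_i,\quad \mathsf E_i\mapsto\mathrm e_i,\quad \frac{\mathsf L_\mu-1}{q-1}\mapsto\mathrm h_\mu.$$

*Proof.* (a) By Lemmas 4.3 and 4.4,
$$\mathfrak U=\Omega\cap\bigcap_{c\ \text{cyclotomic}}(\mathcal F+c\,\mathcal U^*).\tag{4.3}$$
Each set on the right is a subalgebra stable under $S$, hence so is $\mathfrak U$. Its span is dense, since $\mathfrak H$ separates the points of $U$ by Lemma 4.3(a).

Let $f\in\mathfrak U$. By (4.3) and Proposition 3.2, $\Delta f$ is congruent to an element of $\mathcal F\otimes\mathcal F\subseteq\mathfrak H\otimes\mathfrak H$ modulo any cyclotomic $c$. For $v$ of weight $\beta$, the function
$$\Delta f(uL_\nu\otimes vL_{\nu'})=q^{(\beta|\nu)}f(uvL_{\nu+\nu'})$$
is exponential in $(\nu,\nu')$. Lemma 4.3(b) for $U\otimes U$ now gives $\Delta f\in\mathfrak U\,\widehat\otimes\,\mathfrak U$.

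(b) Each of $Y=\mathcal F,\mathfrak H,\mathfrak U$ satisfies $Y\cap c\,\mathcal U^*=cY$. This is (3.1) for $\mathcal F$, and it follows from Lemma 4.3(a) for $\mathfrak H$. For $\mathfrak U$, apply condition (3) of Lemma 4.3(b) to the products $cc'$ with $c'$ cyclotomic. So the three quotients embed in $\mathcal U^*/c\,\mathcal U^*$, and they have the same image by (4.3).

The same statement for $U\otimes U$ shows that $\mathfrak U\,\widehat\otimes\,\mathfrak U$ and $\mathfrak H\otimes\mathfrak H$ agree modulo $c$. Their common reduction is the tensor square of $\mathcal F/c\mathcal F$. The Hopf structures match, because that of $\mathfrak U$ extends that of $\mathcal F$.

(c) The co-Poisson Hopf algebra at $q=1$ depends only on the reduction modulo $\hbar^2$. Apply (b) with $c=\hbar^2$, and then Theorem 3.5. The images of the generators are read off from (1.1) and (3.4). $\square$

*Remark.* The companion result for $G^\tau$ concerns the $A$-dual of Lusztig's form of $U$. That form is free and specializes to $U(\mathfrak g^\tau)$, so its dual specializes to $U(\mathfrak g^\tau)^*=F^\infty[G^\tau]$. This is already the argument of [Ga1], Theorem 7.6.

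## § 5  The dual group and the quantum Frobenius morphism

As in [Ga1], Theorem 7.4, the theorem of De Concini, Kac and Procesi now follows by duality.

**Corollary 5.1.** *As a Poisson Hopf algebra, $\mathcal U_1$ is the function algebra of a connected Poisson group with tangent Lie bialgebra $\mathfrak h^\tau$, whose maximal torus has character group $M'$.*

*Proof.* By Lemma 4.3(a), for each $(a,b)$ and each $t\in\mathbb N^n$, the algebra $\mathfrak H$ contains the form with the single component $\sum m_i\nu_i\mapsto\prod_i\binom{m_i}{t_i}_{p_i}$. At $q=1$ these functions span all polynomial functions on $M'$. Hence $\mathcal F_1=\mathfrak H_1$ separates the points of $\mathcal U_1$. Since $\mathcal F_1$ is cocommutative, $\mathcal U_1$ is commutative.

By (A), $\mathcal U_1$ is then a polynomial ring over $k[M']$. So it is the function algebra of a connected group $H$, whose Lie algebra is $\mathfrak l=\mathfrak h^\tau$. By (3.3), the Poisson bracket induced by $\hbar^{-1}[u,v]$ satisfies $\theta\{u,v\}=[\theta u,\theta v]$. Thus the tangent Lie bialgebra of $H$ is $\mathfrak h^\tau$.

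Finally, $H$ is solvable, so it has the same characters as its maximal torus. These are the group-like units of $\mathcal U_1$, namely the $L_\nu$. $\square$

**5.2 Roots of 1.** Let $\varepsilon$ be a primitive $\ell$-th root of $1$, with $\ell>1$ odd and prime to the $d_i$. By [DKP], §7, and [DP], §19, there is a Hopf algebra morphism
$$\mathrm{Fr}:\mathcal U_1\to\mathcal U_\varepsilon,\qquad \bar E_\alpha\mapsto\bar E_\alpha^{\,\ell},\quad L_\nu\mapsto L_{\ell\nu},\quad \bar F_\alpha\mapsto\bar F_\alpha^{\,\ell}.$$
It is compatible with the map $\Phi$ of §2.3, so it is a Hopf morphism for every $\tau$. The next result recovers the morphisms of [Ga1], Theorems 7.8 and 7.10.

**Corollary 5.3.** *The transpose of $\mathrm{Fr}$ is a Hopf algebra epimorphism $\mathcal F_\varepsilon=\mathfrak U_\varepsilon\to U(\mathfrak h^\tau)$.*

*Proof.* By (3.1), $\mathcal F_\varepsilon$ embeds in $(\mathcal U_\varepsilon)^*$. By (B), the elements $\bar E_\alpha^{\,\ell}$, $\bar F_\alpha^{\,\ell}$ and $L_{\ell\nu}-1$ act on every module by matrices divisible by $q-\varepsilon$. As in step (i) of Theorem 3.5, each $f\in\mathcal F_\varepsilon$ therefore kills all long enough products of them. So $f\circ\mathrm{Fr}$ lies in $\mathrm{Dist}(\mathcal U_1)=U(\mathfrak h^\tau)$, and transposition gives a Hopf morphism.

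By Lemma 4.3(a), $\mathfrak H$ contains the forms with a single component given by
$$\bar E_\alpha^{\,\ell}L_\nu\mapsto1,\qquad\text{or}\qquad L_\nu\bar F_\alpha^{\,\ell}\mapsto1,\qquad\text{or}\qquad L_\nu\mapsto\binom{(\mu|\nu)}{\ell}_{\!q}.$$
Since $\binom{\ell m}{\ell}_\varepsilon=m$, their images span $\mathfrak l$ by (3.4). Hence the morphism is onto. $\square$

## Appendix: an illustration for $SL(2,k)$

Take $M=P$ and $M'=Q$. In §3.3 we may then use the two-dimensional representation, with matrix of coefficients $\begin{pmatrix}a&b\\c&d\end{pmatrix}$. The entries of $X$ are
$$x=\frac{a-1}{\hbar},\qquad y=\frac b\hbar,\qquad z=\frac c\hbar,\qquad w=\frac{d-1}\hbar.$$
Since $\theta$ has trace zero, $w=-x$ in $\mathcal F_1$. By (1.1), the Chevalley generators of $\mathfrak h$ are $\mathrm h=2x$, $\mathrm f=-y/2$ and $\mathrm e=z/2$. Step (ii) of Theorem 3.5 gives
$$\delta(\mathrm f)=\mathrm h\wedge\mathrm f,\qquad \delta(\mathrm h)=8\,\mathrm e\wedge\mathrm f,\qquad \delta(\mathrm e)=\mathrm e\wedge\mathrm h.$$
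Step (iii) gives
$$[\mathrm h,\mathrm f]=2\mathrm f,\qquad [\mathrm h,\mathrm e]=2\mathrm e,\qquad [\mathrm e,\mathrm f]=0,$$
as one also sees from the relations $ab=q\,ba$, $ac=q\,ca$, $bc=cb$. These agree with formulas (1.4) and (1.2) of [Ga1].

The form produced by the quantum duality principle is the $A$-algebra generated by $x,y,z,w$. Its elements take values in $A[\hbar^{-1}]$ on $E$. The element $b/(q-q^{-1})$ belongs to $\mathcal F$, and its value on $E$ has a pole at $q=-1$. So $\mathcal F$ is strictly larger.
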